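% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\def\R{\Bbb R}
\def\non{\text{\tt non}}
\def\cov{\text{\tt cov}}
\def\ctble{\text{\tt ctble}}
\def\rng{\text{\rm rng}}
\def\id{\text{\rm id}}
\def\Ord{\text{\rm Ord}}
\def\res{\restriction}
\topmatter
\title
Duality without club guessing
\endtitle
\abstract
We give a short proof of Zapletal's theorem that a projective $\sigma$-ideal whose covering number is provably
$\frak c$ has provably small uniformity. The proof gives the optimal bound $\aleph_2$ and needs no long games,
iteration theory or club guessing.
\endabstract
\endtopmatter

\document

\head 0. Introduction\endhead

Inequalities between cardinal invariants usually come in dual pairs, in which $\cov$ and $\non$ trade places.
Zapletal \cite{Z1} made one instance of this pattern into a theorem: for a definable ideal $I$, a proof of
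$\cov(I)=\frak c$ yields a proof of $\non(I)<\aleph_4$. Shelah and Zapletal \cite{SZ1} improved the conclusion to
$\non(I)\leq\aleph_2$, which is optimal by \cite{Z1, Example 0.2}. This note gives a simpler proof of the theorem,
with the improved conclusion.

\proclaim{0.1. Theorem}
Let $I$ be a $\sigma$-ideal on the reals which is projectively generated and projectively defined.
If ZFC+LC proves $\cov(I)=\frak c$, then it also proves $\non(I)\leq\aleph_2$.
\endproclaim

The assumption on $I$ means that two projective formulas without parameters define a set $Z$ of reals and
sets of reals $B_z$, and that $I$ consists of the subsets of the sets $B_z$ for $z\in Z$. As in \cite{Z1}, LC can be read
as the existence of $\omega_1$ Woodin cardinals. Any other hypothesis will do if it provides infinitely many
Woodin cardinals with a measurable above them and survives $\omega_1$-preserving forcing of size $\frak c^+$.
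Only three textbook consequences of LC are used.

\proclaim{0.2. Fact} (ZFC+LC)
\roster
\item"(a)" In $L(\R)$, every wellorderable set of reals is countable.
\item"(b)" Every projective set $C$ has a semiscale in $L(\R)$. This is a sequence of maps $\varphi_n:C\to\Ord$
such that $x\in C$ whenever $x$ is the limit of a sequence in $C$ along which each $\varphi_n$ is eventually constant.
\item"(c)" Forcing of size $\frak c^+$ does not change the truth of projective statements with real parameters.
\endroster
\endproclaim

Item (a) follows from determinacy in $L(\R)$ \cite{N}. So does (b), by the second periodicity theorem \cite{M, 6C}.
Item (c) is a case of Woodin's generic absoluteness theorem \cite{L, Section 3.1}.

The proofs in \cite{Z1} and \cite{SZ1} quote three substantial results. The first is a representation of the
countable support Sacks iteration by Borel sets modulo a homogeneous ideal. The second is a dichotomy for that ideal,
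taken from the determinacy of transfinite games \cite{Z2} or from the general theory of definable proper forcing \cite{Z3}.
The third is Shelah's ZFC construction of club guessing sequences with approachability or coherence properties,
which is used to bound the uniformity of the ideal.

We keep Zapletal's plan of passing to the Sacks model, but quote none of these results. The uniformity is bounded by
a greedy recursion (Lemma 1.2.2). The forcing is defined outright, so there is no iteration to represent.
One fusion lemma then gives both the reading of names and the dichotomy, once applied to compact sets and once
to ordinal definable sets.

Several of the tools are borrowed. The geometric form of the Sacks iteration and the shrinking operation in
Lemma 1.1.2 follow Kanovei \cite{K}, and the definition of prisms is that of Ciesielski and Pawlikowski \cite{CP}.
Fusion of definable sets is the method of Gandy and Harrington; Kechris and Louveau \cite{KL} use it with
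matching projections. The predictor in Lemma 1.3.1 is analogous to the strategy used in the Solovay model in
\cite{SZ2, Section 4}. Making $\omega_1$ attempts until a countable object stabilizes is a pattern familiar from
Shelah's club guessing proofs \cite{S}. The statements of Lemmas 1.2.2 and 1.3.1 are essentially in \cite{SZ1} and
\cite{Z2} respectively, and only their proofs are offered as new. We note that \cite{SZ1} states its projective
theorem for infinitely many Woodin cardinals, without the measurable above them.

Throughout, $\R=2^\omega$ and $a$ is a set of ordinals. For $x\in\R^a$ and $p\subset\R^a$, we write $x\res\beta$ for the
restriction of $x$ to $a\cap\beta$, and $p\res\beta=\{x\res\beta:x\in p\}$. For distinct $x,y\in\R^a$, $\Delta(x,y)$ is
the least $\beta$ with $x(\beta)\neq y(\beta)$. A {\it bit at\/} $\beta$ is one of the functions $x\mapsto x(\beta)(k)$.
When $a$ is countable and nonempty, we list all bits in type $\omega$ and let $x[n]\in 2^n$ record the first $n$ bits
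of $x$. In generic extensions, closed sets, continuous maps and projective sets are reinterpreted from their codes.
Section 1 contains the whole proof of Theorem 0.1. Section 2, which is independent of it, proves the ZFC version
for analytic ideals without forcing.

\head 1. The theorem\endhead

Assuming $\non(I)>\aleph_2$, we will add $\frak c^+$ reals in such a way that every real of the extension lies in
a set from $I$ coded in the ground model.

\subhead 1.1. The Sacks forcing\endsubhead

\definition{1.1.1. Definition}
For countable $a$, a continuous injection $h:\R^a\to\R^a$ is {\it triangular\/} if $\Delta(h(x),h(y))=\Delta(x,y)$ for
all $x\neq y$. Its range is called a {\it prism}. For any $a$, a family $Q$ of nonempty subsets of $\R^a$, ordered by
inclusion, is {\it splitting\/} if the following hold for all $p,q\in Q$ and $\beta\in a$.
\roster
\item If $p\res\beta\subset q\res\beta$, then $\{x\in q:x\res\beta\in p\res\beta\}\in Q$.
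\item If $p\res\beta=q\res\beta$, then there are $p'\subset p$ and $q'\subset q$ in $Q$ with $p'\res\beta=q'\res\beta$
which are {\it separated at\/} $\beta$: some bit at $\beta$ is constantly $0$ on one of them and constantly $1$ on the other.
\item Each bit is constant on some $p'\subset p$ in $Q$.
\endroster
\enddefinition

\proclaim{1.1.2. Lemma} (Fusion)
Let $a$ be countable and nonempty, let $Q$ be a splitting family on $\R^a$, let $p\in Q$, and let $D_n\subset Q$ be
open dense for $n\in\omega$. There are a triangular map $h$ and sets $p_u\in D_n$, for $n\in\omega$ and $u\in 2^n$, such
that for every $x\in\R^a$ we have $p\supset p_{x[0]}\supset p_{x[1]}\supset\dots$ and $y[n]=h(x)[n]$ for all $y\in p_{x[n]}$.
\endproclaim

\demo{Proof}
For distinct $u,v\in 2^n$, let $\Delta(u,v)$ be the least $\beta$ such that $u$ and $v$ disagree about a bit at $\beta$.
Put $\Delta(u,u)=\infty$ and $x\res\infty=x$. Call a system $\langle p_u:u\in 2^n\rangle$ in $Q$ {\it coherent\/} if
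$p_u\res\Delta(u,v)=p_v\res\Delta(u,v)$ for all $u,v$. Given such a system and a set $q\subset p_w$ in $Q$, we
{\it shrink $p_w$ to $q$\/} by passing to the sets
$$p'_u=\{x\in p_u:x\res\Delta(u,w)\in q\res\Delta(u,w)\}.$$
Here $p'_w=q$, and the other sets are in $Q$ by (1). The new system is again coherent. Indeed, let $\gamma=\Delta(u,v)$ and
$\delta=\min(\gamma,\Delta(u,w))=\min(\gamma,\Delta(v,w))$. Then
$$p'_u\res\gamma=\{s\in p_u\res\gamma:s\res\delta\in q\res\delta\}.$$
This is immediate if $\Delta(u,w)\leq\gamma$, and otherwise both sides equal $q\res\gamma$. The right side does not
change when $u$ is replaced by $v$.

Choose $p_\emptyset\subset p$ in $D_0$. Given a coherent system at level $n$, start level $n+1$ with the coherent
system $p_{u0}=p_{u1}=p_u$. By finitely many shrinkings arrange that, for all distinct $u,v\in 2^{n+1}$,
\roster
\item"(i)" $p_u\in D_{n+1}$, and the first $n+1$ bits are constant on $p_u$;
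\item"(ii)" $p_u$ and $p_v$ are separated at $\Delta(u,v)$.
\endroster
For (i) use density and (3). For (ii) take $p'\subset p_u$ and $q'\subset p_v$ from (2). Shrink $p_u$ to $p'$, which
leaves $q'$ inside the new $p_v$, and then shrink $p_v$ to $q'$. Later shrinkings do not undo any of these requirements.

Define $h(x)[n]$ to be the common value of $y[n]$ for $y\in p_{x[n]}$. Then $h$ is continuous. If $\Delta(x,y)=\beta$,
then $\Delta(x[n],y[n])=\beta$ for all large $n$. Coherence gives $h(x)\res\beta=h(y)\res\beta$, and (ii) gives
$h(x)(\beta)\neq h(y)(\beta)$.
\qed
\enddemo

Triangular maps are closed under composition, and they remain triangular when extended by the identity on
additional coordinates. A triangular map $h$ induces a triangular map $h_\beta$ on $\R^{a\cap\beta}$, given by
$h_\beta(x\res\beta)=h(x)\res\beta$. A {\it box\/} $[u]=\{x:x[n]=u\}$ is a product of copies of the Cantor space,
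hence a prism. It follows that
$$\text{every nonempty relatively open subset of a prism contains a prism.}\tag{$*$}$$

\proclaim{1.1.3. Lemma}
The prisms in $\R^a$ form a splitting family.
\endproclaim

\demo{Proof}
Item (3) follows from $(*)$. Let $p=\rng(g)$ and $q=\rng(h)$, where $g,h$ are triangular and
$p\res\beta\subset q\res\beta$. The set in (1) is the range of the triangular map
$$h'=h\circ((h_\beta^{-1}\circ g_\beta)\times\id),$$
and $h'_\beta=g_\beta$. In the situation of (2), this range is $q$. Fix any $x$. Since $h'$ is triangular, there
is $y$ with $y\res\beta=x\res\beta$ and $h'(y)(\beta)\neq g(x)(\beta)$. The boxes given by $x[n]$ and $y[n]$ have the
same restriction to $\beta$, and so do their images under $g$ and $h'$ respectively. By continuity, these images are
separated at $\beta$ when $n$ is large.
\qed
\enddemo

Let $\lambda=\frak c^+$. For countable $a\subset\lambda$, identify a prism in $\R^a$ with its preimage in
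$\R^\lambda$, and call $a$ a {\it support\/} of this preimage. Let $P$ be the family of all these sets, ordered by
inclusion. It has size $\lambda$. Any countable superset of a support is a support, so $P$ is a splitting family on
$\R^\lambda$. By (3), a generic filter assigns a value to every bit and so defines a sequence $\dot s$ of $\lambda$ reals.
A prism $q\subset\R^a$ forces $\dot s\res a\in q$, because $q$ is closed and is forced to meet every box containing
$\dot s\res a$.

\proclaim{1.1.4. Lemma}
\roster
\item"(a)" Let $p\in P$ and let $\dot t$ be a name for an $\omega$-sequence of ordinals. There are a countable $a$,
a prism $q\leq p$ in $\R^a$ and a continuous $f:q\to\Ord^\omega$ such that $q\Vdash\dot t=f(\dot s\res a)$.
\item"(b)" $P$ preserves the cardinals $\omega_1$ and $\lambda$, and forces $\frak c\geq\lambda$.
\endroster
\endproclaim

\demo{Proof}
(a) Take a countable elementary submodel $M$ of a large $H_\theta$ with $P,p,\dot t\in M$, and let $a=M\cap\lambda$.
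By elementarity, $P\cap M$ is a splitting family on $\R^a$ in which the conditions deciding $\dot t(n)$ form an open
dense set $D_n$. Apply Lemma 1.1.2 and let $q=\rng(h)$. The sets $p_u$ are closed, so $h''[u]\subset p_u$. In particular
$q\leq p$. For each $n$, the prisms $h''[u]$, $u\in 2^n$, partition $q$ into relatively clopen sets, and by $(*)$ they
are predense below $q$. For $x\in h''[u]$, let $f(x)(n)$ be the value of $\dot t(n)$ decided by $p_u$. Each of these
prisms then forces $\dot t(n)=f(\dot s\res a)(n)$.

(b) The condition $q$ above leaves finitely many possibilities for each $\dot t(n)$, so $\omega_1$ is preserved.
If $\beta<\gamma<\lambda$, every condition contains two points which first differ at $\gamma$, and one of them has
$x(\beta)\neq x(\gamma)$. By $(*)$, the reals $\dot s(\beta)$ are therefore forced to be distinct.

It remains to check the $\lambda$-c.c. Given conditions $p_\gamma$ for $\gamma<\lambda$, consider the conditions
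$p^*_\gamma=\{x:x\res\gamma\in p_\gamma\res\gamma\}$. If $\gamma$ has uncountable cofinality, $p_\gamma^*$ has a support
bounded in $\gamma$. Only $\frak c$ conditions have support below a given ordinal less than $\lambda$, so by Fodor's lemma
$p^*_\gamma$ is constant on an unbounded set. Take $\gamma<\delta$ in this set such that $p_\gamma$ has support below
$\delta$. Then $p_\gamma\subset p^*_\gamma=p^*_\delta$, so $p_\gamma\res\delta\subset p_\delta\res\delta$, and
$p_\gamma\cap p_\delta\in P$ by (1).
\qed
\enddemo

\subhead 1.2. The combinatorics of $\aleph_2$\endsubhead

From now on $a$ is countable and nonempty.

\definition{1.2.1. Definition}
A {\it predictor\/} is a function $\sigma$ which assigns a countable set of reals to each $x\res\beta$, for $x\in\R^a$ and
$\beta\in a$. It {\it catches\/} $x$ if $x(\beta)\in\sigma(x\res\beta)$ for some $\beta\in a$. A subset of $\R^a$ is
{\it small\/} if a single predictor catches all of its elements.
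\enddefinition

When $a$ is an ordinal $\alpha$, the small sets form the ideal called $\ctble^\alpha$ in \cite{Z1}.

\proclaim{1.2.2. Lemma}
Some subset of $\R^a$ of size at most $\aleph_2$ is not small.
\endproclaim

\demo{Proof}
Suppose otherwise. The whole space is not small, so $\frak c>\aleph_2$ and we may regard $\omega_2$ as a set of reals.
Write each ordinal below $\omega_2$ as the union of a nondecreasing $\omega_1$-chain of countable sets, and let $\Cal E$
consist of the $\aleph_2$ sets in these chains. Every countable subset of $\omega_2$ is contained in a member of $\Cal E$.

We choose predictors $\sigma_\xi$ by recursion on $\xi<\omega_1$. At stage $\xi$, for each $e\in\Cal E$ define the
sequence $x_{\xi,e}$ which greedily avoids the earlier predictors inside $e$:
$$x_{\xi,e}(\beta)=\min\Bigl(e\setminus\bigcup_{\eta<\xi}\sigma_\eta(x_{\xi,e}\res\beta)\Bigr)\qquad(\beta\in a).$$
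Ignore those $e$ for which the recursion meets an empty set. At most $\aleph_2$ sequences result, so we can choose
$\sigma_\xi$ to catch all of them.

Now greedily avoid all of the predictors inside $\omega_2$:
$$x(\beta)=\min\Bigl(\omega_2\setminus\bigcup_{\eta<\omega_1}\sigma_\eta(x\res\beta)\Bigr)\qquad(\beta\in a).$$
At most $\aleph_1$ values are excluded at each step, so $x$ is well defined. Choose $e\in\Cal E$ containing the range of
$x$. As $a\times e$ is countable, there is $\xi<\omega_1$ such that for all $\beta\in a$,
$$e\cap\bigcup_{\eta<\omega_1}\sigma_\eta(x\res\beta)=e\cap\bigcup_{\eta<\xi}\sigma_\eta(x\res\beta).$$
Induction on $\beta$ shows that $x_{\xi,e}$ is defined and equals $x$. Thus $\sigma_\xi$ catches $x$, contrary to the
definition of $x$.
\qed
\enddemo

\subhead 1.3. The proof of Theorem 0.1\endsubhead

A second application of fusion links predictors with prisms.

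\proclaim{1.3.1. Lemma} (ZFC+LC)
A projective set $C\subset\R^a$ which is not small contains a prism.
\endproclaim

\demo{Proof}
After reindexing, $a$ is an ordinal. Fix a semiscale $\vec\varphi\in L(\R)$ on $C$ by Fact 0.2(b). Let
{\it definable\/} mean definable in $L(\R)$ from $\vec\varphi$ and ordinals. Let $\sigma(s)$ be the set of reals definable
from the additional parameter $s$. This set is wellorderable in $L(\R)$, so $\sigma$ is a predictor by Fact 0.2(a).
The set $p$ of those elements of $C$ which $\sigma$ does not catch is nonempty and definable. Let $Q$ be the family of
its nonempty definable subsets.

The family $Q$ clearly satisfies (1) and (3). To verify (2), let $q,r\in Q$ with $q\res\beta=r\res\beta$, and pick
$x\in q$. The set
$$\{y(\beta):y\in r,\ y\res\beta=x\res\beta\}$$
is nonempty, definable from $x\res\beta$, and disjoint from $\sigma(x\res\beta)$. So it is not a singleton, and there are
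$y\in r$ and $k\in\omega$ with $y\res\beta=x\res\beta$ and $y(\beta)(k)\neq x(\beta)(k)$. Let $i=x(\beta)(k)$. The two
projections of the nonempty definable set
$$\{(x',y')\in q\times r:x'\res\beta=y'\res\beta,\ x'(\beta)(k)=i,\ y'(\beta)(k)=1-i\}$$
are as required in (2).

Since ordinal parameters are allowed, the sets in $Q$ on which $\varphi_n$ is constant form an open dense set $D_n$.
Apply Lemma 1.1.2. Given $x\in\R^a$, choose points $y_n\in p_{x[n]}$. They lie in $C$, they converge to $h(x)$, and each
$\varphi_m$ is eventually constant along them. Hence $\rng(h)\subset C$.
\qed
\enddemo

\demo{Proof of Theorem 0.1}
Suppose that ZFC+LC proves $\cov(I)=\frak c$. Work in ZFC+LC, and assume toward a contradiction that every set of at most
$\aleph_2$ reals belongs to $I$.

Let $p\in P$ and let $\dot t$ be a name for a real. Lemma 1.1.4(a) gives a triangular map $h$ on some $\R^a$ and a
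continuous $f:\rng(h)\to\R$ such that $\rng(h)\leq p$ and $\rng(h)\Vdash\dot t=f(\dot s\res a)$. Let $X\subset\R^a$ be the
set given by Lemma 1.2.2. By our assumption, $(f\circ h)''X\subset B_z$ for some $z\in Z$. The projective set
$(f\circ h)^{-1}B_z$ contains $X$, so it is not small, and by Lemma 1.3.1 it contains a prism $K$. Then $r=h''K$ is a
condition below $p$ with $f''r\subset B_z$. This inclusion persists in the extension by Fact 0.2(c), and
$r\Vdash\dot s\res a\in r$. Therefore $r\Vdash\dot t\in B_z$.

By density, the reals of a $P$-extension are covered by the sets $B_z$ with $z\in Z^V$. These sets belong to $I$ as
defined in the extension, again by Fact 0.2(c). By Lemma 1.1.4(b), the extension satisfies
$$\cov(I)\leq|\frak c^V|<\lambda\leq\frak c.$$
But $P$ has size $\frak c^+$ and preserves $\omega_1$, so it forces ZFC+LC and hence $\cov(I)=\frak c$. This is a
contradiction.
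\qed
\enddemo

\head 2. The analytic case\endhead

Suppose that $I$ is $\sigma$-generated by the vertical sections of a lightface $\Sigma^1_1$ set. Shelah and Zapletal
\cite{SZ1} showed that Theorem 0.1 then holds with ZFC in place of ZFC+LC. With no large cardinals to preserve,
the idea of Lemma 1.2.2 can be carried out in an inner model, and no forcing is needed.

Let $B_z$ be the union of the sections indexed by the countably many reals coded by $z$. Suppose that ZFC proves
$\cov(I)=\frak c$, and assume $\non(I)>\aleph_2$. Choose $A\subset\omega_2$ such that $L[A]$ contains $\aleph_2$ reals and
computes $\omega_1$ and $\omega_2$ correctly. Build $\vec z=\langle z_\xi:\xi<\omega_1\rangle$, viewed as a subset of
$\omega_1\times\omega$, so that $B_{z_\xi}$ contains all reals of $L[A,\vec z\res\xi]$. This is possible because,
by condensation, that model has only $\aleph_2$ reals.

Let $y$ be a real in $L[A,\vec z]$. Collapsing an elementary submodel of size $\aleph_1$ which includes $\omega_1$ gives
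$y\in L[A\cap\gamma,\vec z]$ for some $\gamma<\omega_2$. In $L[A]$, the set $A\cap\gamma$ is coded by some
$E\subset\omega_1$, so $y\in L[E,\vec z]$. Collapsing a countable elementary submodel now gives
$y\in L[E\cap\xi,\vec z\res\xi]\subset L[A,\vec z\res\xi]$ for some $\xi<\omega_1$. Hence $y\in B_{z_\xi}$. By
$\Sigma^1_1$ absoluteness, $L[A,\vec z]$ is a model of ZFC in which $\cov(I)\leq\aleph_1<\frak c$, a contradiction.

\Refs
\widestnumber\key{SZ2}

\ref\key CP\by K. Ciesielski and J. Pawlikowski
\book The Covering Property Axiom, CPA
\publ Cambridge University Press\yr 2004\endref

\ref\key K\by V. Kanovei
\paper On non-wellfounded iterations of the perfect set forcing
\jour J. Symbolic Logic\vol 64\yr 1999\finalinfo Early version: arXiv:math/9508206\endref

\ref\key KL\by A. S. Kechris and A. Louveau
\paper The classification of hypersmooth Borel equivalence relations
\jour J. Amer. Math. Soc.\vol 10\yr 1997\endref

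\ref\key L\by P. B. Larson
\book The Stationary Tower
\publ American Mathematical Society\yr 2004\endref

\ref\key M\by Y. N. Moschovakis
\book Descriptive Set Theory\bookinfo second edition
\publ American Mathematical Society\yr 2009\endref

\ref\key N\by I. Neeman
\paper Determinacy in $L(\R)$
\inbook Handbook of Set Theory\publ Springer\yr 2010\endref

\ref\key S\by S. Shelah
\book Cardinal Arithmetic
\publ Oxford University Press\yr 1994\endref

\ref\key SZ1\by S. Shelah and J. Zapletal
\paper Duality and the pcf theory
\paperinfo arXiv:math/0212041\yr 2002\endref

\ref\key SZ2\by S. Shelah and J. Zapletal
\paper Games with creatures
\paperinfo arXiv:math/0212042\yr 2002\endref

\ref\key Z1\by J. Zapletal
\paper Duality chipped
\paperinfo arXiv:math/0106201\yr 2001\endref

\ref\key Z2\by J. Zapletal
\paper Isolating cardinal invariants
\paperinfo arXiv:math/0106202\yr 2001\endref

\ref\key Z3\by J. Zapletal
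\paper Descriptive set theory and definable forcing
\jour Mem. Amer. Math. Soc.\vol 167\yr 2004\endref

\endRefs
\enddocument
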